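\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the $Tb$ theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Almost diagonal matrix, Journ\'e's class, para-accretive function, paraproduct, product BMO, reproducing formula}
\subjclass[2020]{42B20, 42B30}

\begin{document}

\begin{abstract}
We give a short proof of the $Tb$ theorem of Han, Lee and Lin on $\R^n\times\R^m$, where $b$ is a tensor product of para-accretive functions. It rests on an explicit reproducing formula with smooth compactly supported functions, and on an inclusion--exclusion identity that removes the partial paraproducts. The operator is not assumed to be bounded a priori, and only classical one-parameter inequalities are quoted.
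\end{abstract}

\maketitle

\section{Introduction}

The Calder\'on--Zygmund theory reduces the $L^p$ estimates for a singular integral to an estimate on $L^2$. Its kernels are the continuous functions $k(x,y)$, defined for $x\ne y$ in $\R^d$, with
\begin{equation}\label{kernel}
\begin{gathered}
|k(x,y)|\le C|x-y|^{-d},\\
|k(x,y)-k(z,y)|+|k(y,x)-k(y,z)|\le \frac{C|x-z|^\eps}{|y-z|^{d+\eps}}
\quad\text{if } |x-z|\le \tfrac12|y-z|.
\end{gathered}
\end{equation}
Decreasing $\eps$ if necessary, we take $0<\eps<1$. A \emph{Calder\'on--Zygmund operator} is a bounded operator $U$ on $L^2(\R^d)$ such that $\la Uu,v\ra=\iint v(x)k(x,y)u(y)\,dx\,dy$ for test functions with disjoint supports. All pairings here are bilinear. The norm $\|U\|_{CZ}$ is the operator norm plus the best constant in \eqref{kernel}.

David and Journ\'e \cite{DJ} showed that $L^2$ boundedness can be tested on the function $1$. McIntosh and Meyer \cite{MM} replaced $1$ by an accretive function, and David, Journ\'e and Semmes \cite{DJS} by a para-accretive one. A function $b_0\in L^\infty(\R^d)$ is \emph{para-accretive} if, for some $\delta>0$, every cube $Q$ has a subcube $Q_0$ with $|\int_{Q_0}b_0|\ge\delta|Q|$. In that case $1/b_0$ is bounded as well.

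On product spaces the convolution theory is due to R. Fefferman and Stein \cite{FS}. Journ\'e \cite{J} treated general operators by letting the kernel in one variable take its values among the Calder\'on--Zygmund operators in the other. Write ${}^tT$ for the transpose of $T$, and $\widetilde T$ for its transpose in the first variable only.

\begin{theoremA}[Journ\'e]
For an operator $T$ of Journ\'e's class, the $L^2$ boundedness of both $T$ and $\widetilde T$ is equivalent to weak boundedness together with the membership of $T1$, ${}^tT1$, $\widetilde T1$, ${}^t\widetilde T1$ in product $BMO$.
\end{theoremA}

Other approaches to the product $T1$ theorem appear in \cite{PV,Ma,DWW}. Han, Lee and Lin \cite{HLL} extended Theorem A to para-accretive functions, and the associated Hardy spaces were studied in \cite{LLL}. Independently, Ou \cite{O} proved a product $Tb$ theorem under hypotheses of the type used in \cite{Ma}. It allows different testing functions for $T$ and ${}^tT$, but requires them to be pseudo-accretive and assumes a priori that $T$ is bounded. Our aim is a short proof of the theorem of \cite{HLL}, without either restriction. We begin with its hypotheses.

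Let $b_1,b_2$ be para-accretive on $\R^n,\R^m$, let $b=b_1\otimes b_2$, and let $M_b$ be multiplication by $b$. On $\R^d$, the H\"older seminorm of order $\eta$ is denoted by $\|\cdot\|_\eta$. The space $C_0^\eta=C_0^\eta(\R^n\times\R^m)$ consists of the compactly supported continuous $f$ with
\[
|f(x_1,x_2)-f(y_1,x_2)-f(x_1,y_2)+f(y_1,y_2)|\le C|x_1-y_1|^\eta|x_2-y_2|^\eta .
\]
Let $T$ be linear and continuous from $bC_0^\eta$ to its dual for every $\eta>0$, and put
\[
\Lambda(f,g)=\la M_bTM_bf,g\ra .
\]
We call $T$ a \emph{generalized singular integral operator} if it has partial kernels $K^1,K^2$ in the following sense. For $x\ne y$ in $\R^n$, $K^1(x,y)$ is a Calder\'on--Zygmund operator on $\R^m$. The function $K^1$ satisfies \eqref{kernel} with $d=n$ and with $\|\cdot\|_{CZ}$ in place of the absolute value. For test functions with $\supp u_1\cap\supp v_1=\varnothing$,
\begin{equation}\label{partial}
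\Lambda(u_1\otimes u_2,v_1\otimes v_2)
=\iint (b_1v_1)(x)\,\la K^1(x,y)(b_2u_2),b_2v_2\ra\,(b_1u_1)(y)\,dx\,dy .
\end{equation}
The same holds for $K^2$ with the two variables interchanged. These are the conditions $(A_1)$, $(A_2)$ and the formula for the kernels of the partial operators in \cite[\S1]{HLL}.

We write $M_bTM_b\in WBP$ if, for some $\eta\in(0,1]$,
\begin{equation}\label{wbp}
|\Lambda(u_1\otimes u_2,v_1\otimes v_2)|\le C|Q|^{1+2\eta/n}\|u_1\|_\eta\|v_1\|_\eta\|u_2\|_2\|v_2\|_2
\end{equation}
whenever $u_1,v_1$ are supported in a cube $Q$, and likewise with the variables interchanged. The definition in \cite{HLL} bounds the full $CZ$ norm of the partial operators. We need only its $L^2$ part, which is \eqref{wbp}.

Let $\Delta_j$ be the usual smooth Littlewood--Paley operators on either factor. The space $BMO(\R^n\times\R^m)$ of Chang and Fefferman \cite{CF} is the dual of the product Hardy space, which has the norm
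\[
\|F\|_{H^1}=\Big\|\Big(\sum_{j,k}|(\Delta_j\otimes\Delta_k)F|^2\Big)^{1/2}\Big\|_1 .
\]
On each factor fix $\theta\in C_0^\infty$ with $0\le\theta\le1$ and $\theta=1$ near $0$, and put $\theta_\rho=\theta(\cdot/\rho)$. If $F=b_1v_1\otimes b_2v_2$, where $v_i\in C_0^\infty$ and $\int b_iv_i=0$, then as usual
\begin{equation}\label{Tb}
\begin{aligned}
\la Tb,F\ra&=\lim_{\rho\to\infty}\Lambda(\theta_\rho\otimes\theta_\rho,v_1\otimes v_2),&
\la {}^tTb,F\ra&=\lim_{\rho\to\infty}\Lambda(v_1\otimes v_2,\theta_\rho\otimes\theta_\rho),\\
\la \widetilde Tb,F\ra&=\lim_{\rho\to\infty}\Lambda(v_1\otimes\theta_\rho,\theta_\rho\otimes v_2),&
\la {}^t\widetilde Tb,F\ra&=\lim_{\rho\to\infty}\Lambda(\theta_\rho\otimes v_2,v_1\otimes\theta_\rho).
\end{aligned}
\end{equation}
The existence of these limits is checked after Lemma \ref{bilinear}. Membership of one of these functionals in $BMO$ means that it is bounded by $C\|F\|_{H^1}$ on the linear span of such $F$.

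\begin{theorem}[Han, Lee and Lin]\label{main}
Let $b=b_1\otimes b_2$ with $b_1,b_2$ para-accretive. A generalized singular integral operator $T$ extends to a bounded operator on $L^2(\R^{n+m})$ provided that $M_bTM_b\in WBP$ and that $Tb$, ${}^tTb$, $\widetilde Tb$, ${}^t\widetilde Tb$ belong to $BMO(\R^n\times\R^m)$.
\end{theorem}

The proof is symmetric in $T$ and $\widetilde T$, so it bounds $\widetilde T$ too. Conversely, $L^2$ boundedness implies \eqref{wbp}, and an $L^2$ bounded operator of Journ\'e's class maps $L^\infty$ into product $BMO$ \cite[Theorem 3]{J}. As in \cite{HLL}, this gives a characterization.

\begin{theorem}
For $b$ as above and a generalized singular integral operator $T$, the conditions of Theorem \ref{main} hold exactly when both $T$ and $\widetilde T$ are bounded on $L^2(\R^{n+m})$.
\end{theorem}

Earlier proofs have two expensive parts. The first is a decomposition of the identity adapted to $b$. In \cite{HLL} it is obtained by inverting an approximate reproducing formula on product H\"older spaces. In \cite{O} it comes from martingale differences on random grids, which are not test functions. The second part is the analysis of cancellative terms, partial paraproducts and full paraproducts. For this, \cite{HLL} uses product Carleson measures, the $H^1$ theory of Journ\'e operators and interpolation, while \cite{O} develops a $b$-adapted atomic decomposition.

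We replace the first part by a telescoping sum of explicit operators. For the second, we subtract in each variable the two paraproducts of David and Journ\'e, and write symbolically $I=E_i+\Pi_i$ for $i=1,2$. Then
\[
I=E_1+E_2-E_1E_2+\Pi_1\Pi_2 .
\]
The hypotheses already control $L^2$ norms in the other variable. Hence $E_1$, $E_2$ and $E_1E_2$ are all bounded by Schur's test, using a single one-parameter estimate. The partial paraproducts $E_1\Pi_2$ and $\Pi_1E_2$ never occur, and the last term is paired directly with the four $BMO$ functions. Neither Theorem A nor a one-parameter $T1$ or $Tb$ theorem is used.

Several ingredients are borrowed. Operator-valued kernels are Journ\'e's idea, and almost diagonal matrices are standard \cite{FJ}. Smooth wavelets are applied to product singular integrals in \cite{PV,DWW}, and matrices with operator entries are used by Stockdale and Waters \cite{SW} to study compactness. Bases adapted to $b$ go back to Tchamitchian \cite{Tc} and to Coifman, Jones and Semmes \cite{CJS}; see also \cite{D}. Our way of forcing the cancellation resembles the update step in Sweldens' lifting scheme \cite{Sw}. Lemma \ref{bessel} is a discrete form of Semmes' square function argument \cite{Se}. The mixed maximal and square functions used for the full paraproducts are familiar from \cite{MPTT,PV}. Product $H^1$ estimates were derived from one-parameter ones by Treil \cite{Tr}, and random signs serve a similar purpose in \cite{CFLY}.

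We now state the reproducing formula. In one-parameter statements, $(\R^d,b_0)$ stands for $(\R^n,b_1)$ or $(\R^m,b_2)$, and
\[
[u,v]=\int_{\R^d}uv\,b_0 .
\]
Consider an index set in which each $\alpha$ is assigned a dyadic cube $Q_\alpha$, with center $z_\alpha$ and side $\ell_\alpha$. Smooth functions $\psi_\alpha$ form a \emph{$b_0$-family} if, for some $\kappa\ge d$, each cube is assigned at most $\kappa$ times and
\[
\supp\psi_\alpha\subset B(z_\alpha,\kappa\ell_\alpha),\qquad
|\psi_\alpha|+\ell_\alpha|\nabla\psi_\alpha|\le\kappa\ell_\alpha^{-d/2},\qquad
[\psi_\alpha,1]=0 .
\]

\begin{lemma}\label{frame}
There are $b_0$-families $(\psi_\alpha)$ and $(\widetilde\psi_\alpha)$, with the same indices and cubes, that have the following properties.
\begin{enumerate}
\item[(i)] $\sum_\alpha|[u,\widetilde\psi_\alpha]|^2\lesssim\|u\|_2^2$ and $\|\sum_\alpha c_\alpha\psi_\alpha\|_2^2\lesssim\sum_\alpha|c_\alpha|^2$.
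\item[(ii)] For $u\in C_0^\infty(\R^d)$, the sum
\[
V_Nu=\sum_{2^{-N}<\ell_\alpha\le2^N}[u,\widetilde\psi_\alpha]\,\psi_\alpha
\]
has finitely many nonzero terms. As $N\to\infty$, $V_Nu\to u$ in $L^2$, uniformly, and in $\|\cdot\|_\eta$ for $0<\eta<1$.
\end{enumerate}
\end{lemma}

This lemma, proved in Section 2, reduces Theorem \ref{main} to an inequality for finite sums. Let unprimed indices refer to $(\R^n,b_1)$ and primed indices to $(\R^m,b_2)$. In Section 3 we show that
\begin{equation}\label{goal}
\Big|\Lambda\Big(\sum c_{\beta\beta'}\,\psi_\beta\otimes\psi_{\beta'},\ \sum a_{\alpha\alpha'}\,\psi_\alpha\otimes\psi_{\alpha'}\Big)\Big|\lesssim\|c\|_{\ell^2}\|a\|_{\ell^2}
\end{equation}
for finitely supported $c$ and $a$.

Assume \eqref{goal}, and let $f,g$ be finite sums of tensor products of $C_0^\infty$ functions. Lemma \ref{frame}(i), applied in each variable, gives
\[
\big|\Lambda\big((V_{N_1}\otimes V_{N_2})f,(V_{N_3}\otimes V_{N_4})g\big)\big|\lesssim\|f\|_2\|g\|_2 .
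\]
Let $N_1,\dots,N_4\to\infty$, one after another. The four limits are alike, so it is enough to see that $\Lambda(r_N\otimes u_2,v_1\otimes v_2)\to0$ when $r_N=u_1-V_Nu_1$ and $u_i,v_i\in C_0^\infty$ are fixed. Take $\chi\in C_0^\infty$ equal to $1$ near $\supp v_1$. The contribution of $\chi r_N$ tends to $0$ by Lemma \ref{frame}(ii) and the continuity of $T$. That of $(1-\chi)r_N$ is $O(\|r_N\|_2)$, by \eqref{partial} and the size estimate for $K^1$. Thus
\[
|\Lambda(f,g)|\lesssim\|f\|_2\|g\|_2 .
\]
Every element of $C_0^\eta$ is a limit in $C_0^{\eta/2}$ of smooth functions, by mollification, and hence of finite sums of smooth tensor products. So the inequality holds on $C_0^\eta$. Since $1/b$ is bounded, Theorem \ref{main} follows.

Throughout, constants implied by $\lesssim$ depend only on the dimensions and on the constants in the hypotheses.

\section{Proof of Lemma \ref{frame}}

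Para-accretivity gives, for each dyadic cube $Q$ of side $\ell$, a function $w_Q\in C_0^\infty$ with
\begin{equation}\label{w}
\supp w_Q\subset Q,\qquad |w_Q|+\ell|\nabla w_Q|\lesssim|Q|^{-1},\qquad [w_Q,1]=1,\qquad \Big|\int w_Q\Big|\ge\|b_0\|_\infty^{-1}.
\end{equation}
Indeed, let $Q_0\subset Q$ be the subcube in the definition; its side is comparable to $\ell$. Choose a smooth $\chi$ supported in $Q_0$ with $0\le\chi\le1$, $|\nabla\chi|\lesssim1/\ell$ and $\|\mathbf 1_{Q_0}-\chi\|_1\le\delta|Q|/(2\|b_0\|_\infty)$. Then $|[\chi,1]|\ge\delta|Q|/2$, and $w_Q=\chi/[\chi,1]$ satisfies \eqref{w}. We write
\[
w_\alpha=w_{Q_\alpha},\qquad h_\alpha=|Q_\alpha|^{-1/2}\mathbf 1_{Q_\alpha}.
\]

We shall use two standard facts. First, with $r=\min(\ell_\alpha,\ell_\beta)$ and $s=\max(\ell_\alpha,\ell_\beta)$, the symmetric matrix
\begin{equation}\label{omega}
\omega_{\alpha\beta}=\Big(\frac rs\Big)^{d/2+\eps}\Big(1+\frac{|z_\alpha-z_\beta|}{s}\Big)^{-d-\eps}
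\end{equation}
is bounded on $\ell^2$. This is Schur's test: the indices with $\ell_\beta=2^k\ell_\alpha$ contribute $O(2^{-|k|\eps}\ell_\alpha^{d/2})$ to $\sum_\beta\omega_{\alpha\beta}\ell_\beta^{d/2}$.

Second, call $(\gamma_\alpha)$ a \emph{Carleson sequence} if $\sum_{Q_\alpha\subset Q}|\gamma_\alpha|^2\lesssim|Q|$ for all dyadic cubes $Q$. For such a sequence,
\begin{align}
\sum_\alpha|\gamma_\alpha|^2\Big(\frac1{|Q_\alpha|}\int_{Q_\alpha}|u|\Big)^2&\lesssim\|u\|_2^2,\label{carleson}\\
\sum_\alpha|\gamma_\alpha\lambda_\alpha|&\lesssim\Big\|\Big(\sum_\alpha|\lambda_\alpha|^2h_\alpha^2\Big)^{1/2}\Big\|_1 .\label{fefferman}
\end{align}
These are the dyadic Carleson embedding theorem and the sequence form of Fefferman's $H^1$--$BMO$ inequality on $\R^d$; for the latter see \cite[\S5]{FJ}.

\begin{lemma}\label{bessel}
Every $b_0$-family satisfies $\sum_\alpha|\la u,\psi_\alpha\ra|^2\lesssim\|u\|_2^2$. Equivalently, $\|\sum_\alpha c_\alpha\psi_\alpha\|_2\lesssim\|c\|_{\ell^2}$.
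\end{lemma}

\begin{proof}
Write $\psi_\alpha=\sigma_\alpha+\gamma_\alpha w_\alpha$, where $\gamma_\alpha=\int\psi_\alpha\big/\int w_\alpha=O(\ell_\alpha^{d/2})$. The functions $\sigma_\alpha$ obey the same kind of support, size and gradient bounds as $\psi_\alpha$, and $\int\sigma_\alpha=0$. For $\ell_\alpha\le\ell_\beta$,
\[
\Big|\int\sigma_\alpha\overline{\sigma_\beta}\Big|=\Big|\int\sigma_\alpha\,\overline{(\sigma_\beta-\sigma_\beta(z_\alpha))}\Big|\lesssim(\ell_\alpha/\ell_\beta)^{d/2+1},
\]
and the integral vanishes unless $|z_\alpha-z_\beta|\lesssim\ell_\beta$. So the Gram matrix of $(\sigma_\alpha)$ is dominated by \eqref{omega}, and $\sum|\la u,\sigma_\alpha\ra|^2\lesssim\|u\|_2^2$.

Next, $[\psi_\alpha,1]=0$ and $[w_\alpha,1]=1$ give $\gamma_\alpha=-\la b_0,\sigma_\alpha\ra$. If $Q_\alpha\subset Q$, then $\sigma_\alpha$ is supported in a fixed dilate $Q^*$ of $Q$. Taking $u=b_0\mathbf 1_{Q^*}$ above, we see that $(\gamma_\alpha)$ is a Carleson sequence. By \eqref{w} and \eqref{carleson}, $\sum|\la u,\gamma_\alpha w_\alpha\ra|^2\lesssim\|u\|_2^2$.
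\end{proof}

\begin{proof}[Proof of Lemma \ref{frame}]
Let $\D_j$ be the set of dyadic cubes of side $2^{-j}$. Take a smooth partition of unity $\sum_{Q\in\D_j}\varphi_Q=1$ with $\supp\varphi_Q\subset3Q$ and $|\varphi_Q|+2^{-j}|\nabla\varphi_Q|\lesssim1$. Define
\[
P_ju=\sum_{Q\in\D_j}[u,w_Q]\varphi_Q,\qquad W_ju=\sum_{Q\in\D_j}[u,\varphi_Q]w_Q,\qquad G_j=(I-W_j)(I-P_j).
\]
Then $[P_ju,v]=[u,W_jv]$ and $[(I-W_j)u,1]=0$. In the sums below, $(Q,R)$ runs over the pairs in $\D_j\times\D_{j+1}$ with $\varphi_Q\varphi_R\not\equiv0$. Since both partitions sum to $1$,
\[
(P_{j+1}-P_j)u=\sum[u,w_R-w_Q]\,\varphi_Q\varphi_R,\qquad
(W_{j+1}-W_j)u=\sum[u,\varphi_Q\varphi_R]\,(w_R-w_Q).
\]
Insert these formulas into the identity
\[
G_j-G_{j+1}=(I-W_j)(P_{j+1}-P_j)+(W_{j+1}-W_j)(I-P_{j+1}).
\]
The result is
\begin{equation}\label{telescope}
(G_j-G_{j+1})u=\sum_{\ell_\alpha=2^{-j}}[u,\widetilde\psi_\alpha]\,\psi_\alpha ,
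\end{equation}
where each pair $(Q,R)$ supplies two indices $\alpha$ with $Q_\alpha=Q$, namely
\begin{align*}
\psi_\alpha&=|Q|^{-1/2}(I-W_j)(\varphi_Q\varphi_R),&\widetilde\psi_\alpha&=|Q|^{1/2}(w_R-w_Q),\\
\text{and}\qquad\psi_\alpha&=|Q|^{1/2}(w_R-w_Q),&\widetilde\psi_\alpha&=|Q|^{-1/2}(I-W_{j+1})(\varphi_Q\varphi_R).
\end{align*}
All four functions have integral zero against $b_0$. Each of $W_j(\varphi_Q\varphi_R)$ and $W_{j+1}(\varphi_Q\varphi_R)$ is a combination, with coefficients $O(|Q|)$, of boundedly many functions \eqref{w} attached to nearby cubes of comparable size. So we have two $b_0$-families, and (i) follows from Lemma \ref{bessel}.

Let $u\in C_0^\infty$. In the rest of this proof constants may depend on $u$. The sum \eqref{telescope} is finite, and summing over $-N\le j<N$ gives
\[
u-V_Nu=G_Nu+(I-G_{-N})u .
\]
For any point $x$ we have $P_Nu-u(x)=\sum_Q[u-u(x),w_Q]\varphi_Q$, and the coefficients with $x\in\supp\varphi_Q$ are $O(2^{-N})$. Hence $|P_Nu-u|\le C2^{-N}$ and $|\nabla P_Nu|\le C$. Also $|W_Nv|+2^{-N}|\nabla W_Nv|\lesssim\|v\|_\infty$ for every $v$. Therefore $|G_Nu|\le C2^{-N}$ and $|\nabla G_Nu|\le C$, and the supports of $G_Nu$ stay in a fixed ball.

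The other term equals $P_{-N}u+W_{-N}(u-P_{-N}u)$, and $\|P_{-N}u\|_1\lesssim\|u\|_1$. It is therefore supported in a ball of radius $C2^N$, and both it and its gradient are $O(2^{-Nd})$. Since $\|v\|_\eta\le2\|v\|_\infty^{1-\eta}\|\nabla v\|_\infty^\eta$, both terms tend to $0$ in the three senses required in (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

We have to prove \eqref{goal}. It is convenient to group the arguments of $\Lambda$ by variable. Write $u\boxtimes v$ for an elementary tensor in the algebraic tensor product of $C_0^\infty(\R^d)$ with itself, and define a bilinear form $L$ by
\[
L(u_1\boxtimes v_1,\ u_2\boxtimes v_2)=\Lambda(u_1\otimes u_2,\ v_1\otimes v_2).
\]
The hypotheses give direct information on two kinds of tensors.
\begin{itemize}
\item If $u$ and $v$ are supported in a common ball of radius $r$, we call $u\boxtimes v$ a \emph{near pair}. Its \emph{cost} is $r^{d+2}\|\nabla u\|_\infty\|\nabla v\|_\infty$. Up to a constant, the cost dominates $\|u\|_2\|v\|_2$ and $r^{d+2\eta}\|u\|_\eta\|v\|_\eta$.
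\item If $\supp v\subset B(z,r)$, $[v,1]=0$, and $u=0$ on $B(z,2r)$, we call $u\boxtimes v$ and $v\boxtimes u$ \emph{far pairs}. The cost of either is $r^\eps\|v\|_1\int|u(y)|\,|y-z|^{-d-\eps}dy$.
\end{itemize}
Let $\|t\|_*$ be the infimum of the total cost over all ways of writing a tensor $t$ as a finite sum of near and far pairs. This is a seminorm, and it is invariant under the flip $u\boxtimes v\mapsto v\boxtimes u$.

\begin{lemma}\label{bilinear}
For tensors $t$ over $\R^n$ and $t'$ over $\R^m$,
\begin{gather}
|L(t,u_2\boxtimes v_2)|\lesssim\|t\|_*\|u_2\|_2\|v_2\|_2,\qquad
|L(u_1\boxtimes v_1,t')|\lesssim\|u_1\|_2\|v_1\|_2\|t'\|_*,\label{one}\\
|L(t,t')|\lesssim\|t\|_*\|t'\|_* .\label{two}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to treat near or far pairs $t=u_1\boxtimes v_1$ and $t'=u_2\boxtimes v_2$, with costs in place of seminorms. If $t$ is near, the first inequality in \eqref{one} follows from \eqref{wbp}. Let $t$ be far, say with $[v_1,1]=0$; the flipped case uses the regularity of $K^1$ in its other argument. By \eqref{partial}, for all $u_2,v_2$,
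\begin{equation}\label{far}
L(t,u_2\boxtimes v_2)=\iint(b_1v_1)(x)\,\la U_{xy}(b_2u_2),b_2v_2\ra\,(b_1u_1)(y)\,dx\,dy,
\end{equation}
where $U_{xy}=K^1(x,y)-K^1(z,y)$ and $\|U_{xy}\|_{CZ}\lesssim r^\eps|y-z|^{-n-\eps}$. This proves the first inequality in \eqref{one}, and the second is symmetric.

If $t$ or $t'$ is near, \eqref{two} follows from \eqref{one}. If both are far, the same subtraction in the scalar kernel of $U_{xy}$ bounds $|\la U_{xy}(b_2u_2),b_2v_2\ra|$ by $C\|U_{xy}\|_{CZ}$ times the cost of $t'$. Now use \eqref{far}.
\end{proof}

If $[v,1]=0$ and $\rho_1\ge\rho$ are large, then $(\theta_{\rho_1}-\theta_\rho)\boxtimes v$ is a far pair of cost $O(\rho^{-\eps})$. So $\theta_\rho\boxtimes v$ is Cauchy for $\|\cdot\|_*$, and \eqref{two} shows that the limits \eqref{Tb} exist.

In each variable we now split $t_{\alpha\beta}=\psi_\beta\boxtimes\psi_\alpha$ into a paraproduct part and an error:
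\[
p_{\alpha\beta}=[\psi_\beta,w_\alpha]\;\theta_\rho\boxtimes\psi_\alpha+[\psi_\alpha,w_\beta]\;\psi_\beta\boxtimes\theta_\rho,\qquad
e_{\alpha\beta}=t_{\alpha\beta}-p_{\alpha\beta}.
\]
The almost orthogonality that we need is a one-parameter statement in which $T$ does not appear.

\begin{lemma}\label{error}
Given $\alpha$ and $\beta$, we have $\|e_{\alpha\beta}\|_*\lesssim\omega_{\alpha\beta}$ for all sufficiently large $\rho$. The implied constant is independent of $\alpha,\beta,\rho$.
\end{lemma}

\begin{proof}
Since $e_{\beta\alpha}$ is the flip of $e_{\alpha\beta}$, we may assume $r=\ell_\alpha\le s=\ell_\beta$. If $|z_\alpha-z_\beta|>4\kappa s$, then $p_{\alpha\beta}=0$, and $t_{\alpha\beta}$ is a far pair of cost
\[
\lesssim r^{\eps}r^{d/2}s^{d/2}|z_\alpha-z_\beta|^{-d-\eps}\lesssim\omega_{\alpha\beta}.
\]
For the remaining case it is enough to show that $\|e_{\alpha\beta}\|_*\lesssim(r/s)^{d/2+\eps}$.

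We first note that, for $u\in C_0^\infty$ and any $s\ge r=\ell_\alpha$,
\begin{equation}\label{split}
|\nabla u|\lesssim\frac1s\quad\text{and}\quad|u(y)|\lesssim\min\Big(1,\frac{r+|y-z_\alpha|}s\Big)
\quad\Longrightarrow\quad\|u\boxtimes\psi_\alpha\|_*\lesssim r^{d/2}\Big(\frac rs\Big)^\eps .
\end{equation}
To see this, take a smooth $\chi$ supported in $B(z_\alpha,3\kappa r)$ and equal to $1$ on $B(z_\alpha,2\kappa r)$, with $|\chi|+r|\nabla\chi|\lesssim1$. Then $\chi u\boxtimes\psi_\alpha$ is a near pair of cost $\lesssim r^{d/2}(r/s)$. The rest, $(1-\chi)u\boxtimes\psi_\alpha$, is a far pair of cost
\[
\lesssim r^{d/2+\eps}\int_{\R^d}\min\Big(1,\frac{|y|}s\Big)\frac{dy}{|y|^{d+\eps}}\lesssim r^{d/2}\Big(\frac rs\Big)^\eps .
\]

Let $\rho$ be so large that $\theta_\rho=1$ on $Q_\alpha$ and $|\nabla\theta_\rho|\le1/s$. Write
\[
e_{\alpha\beta}=s^{-d/2}\,u\boxtimes\psi_\alpha-[\psi_\alpha,w_\beta]\;\psi_\beta\boxtimes\theta_\rho,\qquad
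u=s^{d/2}\big(\psi_\beta-[\psi_\beta,w_\alpha]\theta_\rho\big).
\]
We have $|u|+s|\nabla u|\lesssim1$ and $[u,w_\alpha]=0$. Hence
\[
|u(y)|=|[u(y)-u,w_\alpha]|\lesssim(r+|y-z_\alpha|)/s ,
\]
and \eqref{split} bounds the first term of $e_{\alpha\beta}$ by $C(r/s)^{d/2+\eps}$. For the second term, apply \eqref{split} to $\theta_\rho$ and $\psi_\beta$, with both scales equal to $s$. This gives $\|\psi_\beta\boxtimes\theta_\rho\|_*\lesssim s^{d/2}$. Moreover
\[
|[\psi_\alpha,w_\beta]|=|[\psi_\alpha,w_\beta-w_\beta(z_\alpha)]|\lesssim r^{d/2+1}s^{-d-1}.
\]
So the second term is at most $C(r/s)^{d/2+1}$.
\end{proof}

We turn to \eqref{goal}. Let $f$ and $g$ be the two finite sums that appear there, and normalize $\|c\|_{\ell^2}=\|a\|_{\ell^2}=1$. Their partial sums are
\[
f_\beta=\sum_{\beta'}c_{\beta\beta'}\psi_{\beta'},\quad
g_\alpha=\sum_{\alpha'}a_{\alpha\alpha'}\psi_{\alpha'}\quad\text{on }\R^m,\qquad
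f^{\beta'}=\sum_{\beta}c_{\beta\beta'}\psi_{\beta}\quad\text{on }\R^n .
\]
By Lemma \ref{frame}(i),
\begin{equation}\label{slices}
\|f\|_2^2+\sum_\beta\|f_\beta\|_2^2+\sum_\alpha\|g_\alpha\|_2^2+\sum_{\beta'}\|f^{\beta'}\|_2^2\lesssim1 .
\end{equation}
Only finitely many indices occur, so for large $\rho$ Lemma \ref{error} applies to all of them. Since $p=t-e$ and $L$ is bilinear,
\begin{align*}
\Lambda(f,g)&=\sum c_{\beta\beta'}a_{\alpha\alpha'}\,L(t_{\alpha\beta},t_{\alpha'\beta'})\\
&=\sum c_{\beta\beta'}a_{\alpha\alpha'}\Big\{L(e_{\alpha\beta},t_{\alpha'\beta'})+L(t_{\alpha\beta},e_{\alpha'\beta'})-L(e_{\alpha\beta},e_{\alpha'\beta'})+L(p_{\alpha\beta},p_{\alpha'\beta'})\Big\}\\
&=:J_1+J_2-J_3+J_4 .
\end{align*}

In $J_1$ we sum over the primed indices before taking absolute values. By \eqref{one}, Lemma \ref{error}, the boundedness of the matrix \eqref{omega}, and \eqref{slices},
\[
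|J_1|=\Big|\sum_{\alpha,\beta}L(e_{\alpha\beta},f_\beta\boxtimes g_\alpha)\Big|
\lesssim\sum_{\alpha,\beta}\omega_{\alpha\beta}\|f_\beta\|_2\|g_\alpha\|_2\lesssim1 .
\]
The term $J_2$ is symmetric. By \eqref{two}, and because the tensor product of two bounded matrices is bounded on $\ell^2$,
\[
|J_3|\lesssim\sum\omega_{\alpha\beta}\,\omega_{\alpha'\beta'}\,|c_{\beta\beta'}|\,|a_{\alpha\alpha'}|\lesssim1 .
\]
These bounds are uniform for large $\rho$, so it remains to estimate the limit of $J_4$ as $\rho\to\infty$.

For a finitely supported array $\lambda$, put
\[
F_\lambda=\sum\lambda_{\alpha\alpha'}\,b_1\psi_\alpha\otimes b_2\psi_{\alpha'},\qquad
S\lambda=\Big(\sum|\lambda_{\alpha\alpha'}|^2\,h_\alpha^2\otimes h_{\alpha'}^2\Big)^{1/2}.
\]
Expand $L(p_{\alpha\beta},p_{\alpha'\beta'})$ into four terms and use \eqref{Tb}. The two terms containing $\theta_\rho\boxtimes\psi_\alpha$ contribute $\la Tb,F_\lambda\ra+\la{}^t\widetilde Tb,F_\mu\ra$ to $\lim J_4$, where
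\[
\lambda_{\alpha\alpha'}=\la bf,w_\alpha\otimes w_{\alpha'}\ra\,a_{\alpha\alpha'},\qquad
\mu_{\alpha\beta'}=[f^{\beta'},w_\alpha]\,[g_\alpha,w_{\beta'}] .
\]
The other two have the same form, with $f$ and $g$ interchanged and with ${}^tTb$, $\widetilde Tb$ as symbols. Lemma \ref{hardy} below gives $\|F_\lambda\|_{H^1}\lesssim\|S\lambda\|_1$ for every finitely supported array. In view of the $BMO$ hypotheses, we need only check that $\|S\lambda\|_1+\|S\mu\|_1\lesssim1$.

Let $M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2$, and let $M_i$ denote its action in $x_i$. By \eqref{w}, $S\lambda\lesssim(M_1M_2f)\,Sa$. Since $\|Sa\|_2=1$, we obtain $\|S\lambda\|_1\lesssim\|f\|_2\lesssim1$. Similarly,
\[
S\mu(x_1,x_2)\lesssim\Big(\sum_{\beta'}Mf^{\beta'}(x_1)^2\,h_{\beta'}(x_2)^2\Big)^{1/2}\Big(\sum_\alpha h_\alpha(x_1)^2\,Mg_\alpha(x_2)^2\Big)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{slices} then give
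\[
\|S\mu\|_1\lesssim\Big(\sum_{\beta'}\|Mf^{\beta'}\|_2^2\Big)^{1/2}\Big(\sum_\alpha\|Mg_\alpha\|_2^2\Big)^{1/2}\lesssim1 .
\]
Thus \eqref{goal} is reduced to the following estimate.

\begin{lemma}\label{hardy}
$\|F_\lambda\|_{H^1}\lesssim\|S\lambda\|_1$ for every finitely supported $\lambda$.
\end{lemma}

\begin{proof}
Let $U$ be a finite sum $\sum_j\pm\Delta_j$ on $\R^d$. These are Calder\'on--Zygmund convolution operators with uniformly bounded norms, so their transposes map $L^\infty$ uniformly into $BMO(\R^d)$ \cite[Chapter IV]{St}. Precisely, if $\|\phi\|_\infty\le1$ and $\Phi={}^tU\phi$, then $\int_Q|\Phi-\Phi_Q|^2\lesssim|Q|$ for every cube $Q$, where $\Phi_Q$ is the mean of $\Phi$ on $Q$.

Put $\gamma_\alpha=\la\Phi,b_0\psi_\alpha\ra$. If $Q_\alpha\subset Q$, the support and cancellation of $\psi_\alpha$ allow us to replace $\Phi$ here by $(\Phi-\Phi_{Q^*})\mathbf 1_{Q^*}$, with $Q^*$ a fixed dilate of $Q$. By Lemma \ref{bessel}, $(\gamma_\alpha)$ is a Carleson sequence. Apply \eqref{fefferman}, take the supremum over $\phi$, and use Khintchine's inequality $(\sum|z_\alpha|^2)^{1/2}\lesssim\E|\sum\xi_\alpha z_\alpha|$, valid for independent random signs $\xi_\alpha$ and arbitrary scalars $z_\alpha$. For any finitely supported sequence $(\nu_\alpha)$ this yields
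\begin{equation}\label{random}
\Big\|\sum\nu_\alpha U(b_0\psi_\alpha)\Big\|_1\lesssim\Big\|\Big(\sum|\nu_\alpha|^2h_\alpha^2\Big)^{1/2}\Big\|_1\lesssim\E\Big\|\sum\xi_\alpha\nu_\alpha h_\alpha\Big\|_1 .
\end{equation}

Let $U$ and $U'$ be such operators on $\R^n$ and $\R^m$. Use \eqref{random} in $x_1$ with $x_2$ fixed, and then in $x_2$ with $x_1$ and the first signs fixed. By Fubini's theorem,
\[
\|(U\otimes U')F_\lambda\|_1\lesssim\E\,\E'\Big\|\sum\xi_\alpha\xi'_{\alpha'}\lambda_{\alpha\alpha'}\,h_\alpha\otimes h_{\alpha'}\Big\|_1\le\|S\lambda\|_1 ,
\]
where the last step uses the orthonormality of the products $\xi_\alpha\xi'_{\alpha'}$. Finally, average over the signs in $U$ and $U'$. Khintchine's inequality in each index, together with Minkowski's inequality, gives
\[
\Big\|\Big(\sum_{|j|,|k|\le N}|(\Delta_j\otimes\Delta_k)F_\lambda|^2\Big)^{1/2}\Big\|_1\lesssim\|S\lambda\|_1 .
\]
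Letting $N\to\infty$ proves the lemma, and with it Theorem \ref{main}.
\end{proof}

\end{document}
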